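# Regular reflection and sonic transition of two-dimensional dispersive shock waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supercritical reflection of a dispersive shock wave from a wall is studied analytically for the Kadomtsev-Petviashvili II equation. An exact solution containing the entire incident and reflected waves is constructed, and its long-time limit is proved to be governed by a two-component equilibrium problem. Solving that problem gives the two-phase interaction region, the reflected wave and the uniform level behind it, the last in terms of elliptic integrals. This level is supersonic only above a second critical slope, about 1.256 times the threshold for Mach reflection. The regular reflection of a rarefaction wave is solved in the dispersionless limit and has no such transition.

---

**Introduction.** When dispersion arrests wave breaking, a shock is replaced by an expanding train of nonlinear oscillations, a dispersive shock wave (DSW). In one dimension its interior structure has been known since the work of Gurevich and Pitaevskii [1,2]. In two dimensions the basic problem is oblique reflection from a wall. For viscous shocks, that theory starts from the two-shock solution, which gives the state behind the reflected shock and the detachment and sonic angles [3,4].

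Biondini, Bivolcic and Hoefer [5] began the corresponding study of DSWs by simulating wedge-shaped steps for the Kadomtsev-Petviashvili (KP) equation. They found a critical slope separating Mach from regular reflection. They explained it, together with an eightfold amplification, by applying the theory of soliton interactions [6] to the leading solitons. The method has since been carried over to the Toda lattice [7].

These predictions concern the first crest. The multi-phase region behind it, the boundaries of that region, and the existence of a critical angle for upward steps were left open in [5]. Other work describes a single soliton crossing a mean flow or a DSW [8,9], kinetic equations for KP soliton gases [9], and a general variational approach to the zero-dispersion limit [10]. To our knowledge, the oblique collision of two complete DSWs has not been solved.

In this Letter we obtain the DSW analogue of the two-shock solution. It resolves the interior of the supercritical pattern and divides the supercritical regime in two. Results 1–4 are proved in the Appendix. One step is not a theorem: as in gas dynamics, the reflection solution is transferred to the wedge problem by a causality argument, which we give at the level of modulation theory.

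**Kadomtsev-Petviashvili equation and wedge data.** We consider

$$
(u_t+uu_x+u_{xxx})_x+u_{yy}=0, \tag{1}
$$

and the type II wedge of [5],

$$
u(x,y,0)=\begin{cases}\Delta,& x<q|y|,\\ 0,& x>q|y|,\end{cases} \tag{2}
$$

with $\Delta,q>0$ (so $q=-q_o$ in the notation of [5]). Solutions that are even in $y$ describe reflection from a wall at $y=0$. The critical slope of [5] is denoted by

$$
a=\sqrt{2\Delta}.
$$

Each arm of the wedge emits a slanted DSW whose leading soliton has amplitude $a^2$. Throughout, $K$ and $E$ are the complete elliptic integrals of parameter $m$.

**Line solitons and crossing DSWs.** A one-dimensional step can be represented by a continuum of solitons [11,12]. We superpose two such families, with slopes $\pm q$ and amplitudes $\kappa^2\le a^2$. Let $\Lambda$ consist of two copies of $(0,a]$, labelled $\pm$. To a point $\kappa$ of $\Lambda$ we attach the spectral parameters $p=\pm q+\kappa$ and $p'=\pm q-\kappa$, and the phase

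$$
V=\kappa\,(t\kappa^2/3-\xi_\pm),\qquad \xi_\pm=x\pm qy-q^2t. \tag{3}
$$

Two solitons interact through

$$
G(\kappa_i,\kappa_j)=-\frac12\log\frac{(p_i-p_j)(p_i'-p_j')}{(p_i-p_j')(p_i'-p_j)}. \tag{4}
$$

Within a family, $G=\log|(\kappa_i+\kappa_j)/(\kappa_i-\kappa_j)|$. Between families, $G$ is real and smooth when $q>a$. Define

$$
\tau=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}\exp\Big[\frac1{\sqrt3}\sum_jV(\kappa_j)-\sum_{i\ne j}G(\kappa_i,\kappa_j)\Big]d^n\kappa,
\qquad u=12\,\partial_x^2\log\tau. \tag{5}
$$

Long times are described by $u_T=u(Tx,Ty,Tt)$ with $T\to\infty$. The limit is found by the method of Lax and Levermore [13].

*Result 1. For every $q>a$, Eq. (5) is a global smooth solution of Eq. (1), even in $y$. Locally uniformly,*

$$
\frac{12}{T^2}\log\tau(Tx,Ty,Tt)\to Q=\sup_\mu J(\mu),\qquad
J(\mu)=2\!\int\! V\,d\mu-\iint\! G\,d\mu\,d\mu, \tag{6}
$$

*where $\mu=(\mu_+,\mu_-)$ ranges over nonnegative densities in $L^{3/2}(\Lambda)$. In the sense of distributions,*

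$$
u_T\to Q_{xx},\qquad u_T^2\to-2(Q_{xt}+Q_{yy}). \tag{7}
$$

*The first limit also holds at each fixed $t$.*

**Temporal dynamics and its classification.** The maximization can be carried out for all supercritical slopes except a 3% window next to the critical one.

*Result 2. Let $q\ge1.03\,a$ and $t\ge0$. The maximizer in Eq. (6) exists and is unique. It has the form*

$$
\mu_\pm(\kappa)=\frac1\pi\sqrt{\frac{\kappa^2-r_\pm}{a^2-\kappa^2}}\;h_\pm(\kappa^2)\quad\text{for } r_\pm<\kappa^2<a^2, \tag{8}
$$

*and vanishes elsewhere. The functions $h_\pm$ are nondecreasing on $[0,a^2]$ and satisfy*

$$
h_\pm(\lambda)=t\Big(\lambda-\frac{a^2-r_\pm}2\Big)-\xi_\pm+\int_0^a\big[f_\pm(2q-\kappa,\lambda)-f_\pm(2q+\kappa,\lambda)\big]\mu_\mp(\kappa)\,d\kappa, \tag{9}
$$

$$
f_\pm(\beta,\lambda)=\frac{\beta}{\beta^2-\lambda}\sqrt{\frac{\beta^2-a^2}{\beta^2-r_\pm}}.
$$

*With*

$$
I_\pm=\int_0^{\sqrt{r_\pm}}\sqrt{\frac{r_\pm-\kappa^2}{a^2-\kappa^2}}\;h_\pm(\kappa^2)\,d\kappa, \tag{10}
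$$

*each family is in one of three states:*

- *absent: $r_\pm=a^2$ and $I_\pm\le0$;*
- *oscillating: $0<r_\pm<a^2$ and $I_\pm=0$;*
- *saturated: $r_\pm=0$ and $h_\pm(0)\ge0$.*

*Conversely, any nonnegative solution of these conditions is the maximizer.*

The names come from the function

$$
S(p)=xp+\tfrac12yp^2-\tfrac13tp^3-\int\log(p-s)\,d\sigma(s), \tag{11}
$$

where $\sigma$ places the charge $+d\mu$ at $\pm q+\kappa$ and $-d\mu$ at $\pm q-\kappa$. On the support of $\mu$, $S$ takes equal values at these two points. It therefore lives on the surface obtained from the upper half-plane by gluing them together.

The double of this surface has one handle for each oscillating family, and $dS$ vanishes at the moving endpoints $\kappa^2=r_\pm$. These are Krichever's conditions for a solution of the multi-phase KP-Whitham equations [14]. For $y>0$ the combinations of states have the following meaning.

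| Family $-$ | Family $+$ | Region |
|---|---|---|
| absent | absent | undisturbed, $u=0$ |
| oscillating | absent | incident DSW |
| saturated | absent | uniform level $\Delta$ |
| oscillating | oscillating | two-phase region |
| saturated | oscillating | reflected DSW |
| saturated | saturated | uniform level $u_R$ |

For given $r_\pm$, Eqs. (8) and (9) are linear integral equations, and the conditions $I_\pm=0$ are linear in $(x,y,t)$. The two-phase modulation problem is thereby linearized. The mean field is $-2\partial_x\int\kappa\,d\mu$.

**Quantitative analysis.** When $\mu_+=0$, the condition $I_-=0$ is the Gurevich-Pitaevskii relation

$$
\frac{\xi_-}{t}=\frac\Delta3\Big[1+m-\frac{2m(1-m)K}{E-(1-m)K}\Big],\qquad m=\frac{r_-}{a^2}. \tag{12}
$$

Let $r$ be the value of $r_-$ that it defines, extended by $r=a^2$ for $\xi_-\ge2\Delta t/3$ and by $r=0$ for $\xi_-\le-\Delta t$.

*Result 3. Let $q\ge1.03\,a$ and $t\ge0$.*

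*(a) The $+$ family is absent exactly where*

$$
4qa\,(y+2qt)\ge\int_{2q-a}^{2q+a}\sqrt{\frac{P^2-r}{P^2-a^2}}\,\Big[t\Big(P^2-\frac{a^2-r}2\Big)-\xi_-\Big]dP. \tag{13}
$$

*For $0<r<a^2$, equality in Eq. (13), together with Eq. (12), parametrizes the front edge of the two-phase region in $y>0$. For $r=0$, equality gives the line $x+q_ry=(\Delta+A_r/3+q_r^2)t$, where*

$$
A_r=2q\big(q-\sqrt{q^2-a^2}\big),\qquad q_r=\sqrt{q^2+qa}+\sqrt{q^2-qa}-q. \tag{14}
$$

*This is the path of a soliton of amplitude $A_r$ and slope $q_r$ on the level $\Delta$. At $t=0$, the weak limit of $u_T$ equals the wedge (2) throughout $x>-q_r|y|$.*

*(b) Put $B=2E/K-1$. There is exactly one $m$ with $B>0$ and*

$$
\frac aq=1-\frac2\pi(2E-K)\int_0^1\frac{(1-s^2)\,ds}{\sqrt{(1-Bs^2)^2/B+4ms^2}}. \tag{15}
$$

*For this $m$, set $R=2qK/\pi$ and*

$$
u_R=\frac{8q^2}{\pi^2}\,K\,\big[E-(1-m)K\big], \tag{16}
$$

$$
\chi=R^2\,\frac{4mB^2-(1-B)^2}{4m-(1-B)^2},\qquad
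\ell=\frac{R}{\sqrt{1-m}}\,\frac{2m(1+B^2)-(1-B)^2}{4m-(1-B)^2}.
$$

*Both families are saturated exactly in the sector*

$$
x+\ell|y|\le(u_R+\chi)\,t. \tag{17}
$$

*In its interior, $u_T\to u_R$ strongly in $L^2_{\rm loc}$.*

*(c) For $t>0$, the two-phase region meets the wall exactly in the interval*

$$
u_R+\chi<x/t<q^2+2\Delta/3. \tag{18}
$$

*(d) One has $\chi>0$ if and only if $q>q_s$, where $q_s$ corresponds, through Eq. (15), to the unique root of*

$$
\frac EK=\frac{1+\sqrt m}{1+2\sqrt m}. \tag{19}
$$

Evaluating the elliptic integrals gives $m\approx0.543$ and

$$
q_s\approx1.256\sqrt{2\Delta},\qquad u_R(q_s)\approx2.244\,\Delta. \tag{20}
$$

As $q\to\infty$, one has $\sqrt m\sim a/q$ and $u_R\to2\Delta$, which is linear superposition. At finite $q$ the reflected wave is not a slanted one-dimensional DSW. For example, at $q=q_s$ its two edges have different slopes, $q_r\approx0.79q$ and $\ell\approx0.89q$.

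**Sonic transition.** Like the two-shock solution, Eq. (5) contains the reflected waves already at $t=0$. It differs from the wedge in the rear sector $x<-q_r|y|$. We now determine where that sector has no influence. This section uses modulation theory and is not a proof.

For real $|p|<q-a$, the level sets of $S'(p)$ are characteristic surfaces. Indeed, squared eigenfunctions generate solutions of the linearized equation with phase $S(p)-S(\tilde p)$, and long waves correspond to $\tilde p\to p$. On a uniform level $\bar u$, the surfaces are the plane sound waves $x+yz-(z^2+\bar u)t=\text{const}$, with $z=z(p)$ as in the Appendix.

The surface $S'(p)=0$ passes through the corner. At $t=0$ the rear sector lies in $S'(p)<0$, because $S'(p)$ is negative on its edges and increases with $x$. Passing to the wedge lowers the mean level in that sector, and a depression does not outrun sound. The wedge solution should therefore agree with Results 2 and 3 in the supersonic region

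$$
S'(p)>0\quad\text{for some } |p|<q-a. \tag{21}
$$

On the level $u_R$, near the wall, this condition reads $x>u_Rt-y^2/(4t)$. Comparison with Eq. (17) gives two kinds of regular reflection.

- **Supersonic, $q>q_s$.** The two-phase region is complete along the wall. It is followed by the uniform level $u_R$, which fills $u_R<x/t<u_R+\chi$.
- **Transonic, $q<q_s$.** The signal from the corner enters the two-phase region, and no uniform level forms.

For $\Delta=1$ the transition is at $q_s\approx1.78$, so the supercritical example $q=1.6$ of [5] is transonic. For a weak viscous shock of the same size, the detachment slope is $a$ and the sonic slope is $\sqrt{(1+\sqrt5/2)\Delta}\approx1.029\,a$ [3,4]. Dispersion thus widens the transonic range almost ninefold.

**Type IV wedges.** Replacing $\Delta$ by $-\Delta$ in Eq. (2) gives, up to a Galilean shift, the type IV wedge of [5]. Its arms emit rarefaction fans, governed by the dispersionless system

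$$
u_t+uu_x+v_y=0,\qquad u_y=v_x. \tag{22}
$$

We use the two-slit reduction of Gibbons, Tsarev and Yu [15,16]. Remove from the upper half $p$-plane the vertical slits of heights $H_\pm$ based at $\pm q$. Let $z=p-u/p-v/p^2+\cdots$ map the result onto the upper half-plane, and let $z_\pm$ be the images of the tips.

*Result 4. For every $q>0$, the map*

$$
(H_+,H_-)\mapsto(x/t,\;y/t)=(u-z_+z_-,\;z_++z_-) \tag{23}
$$

*is a diffeomorphism of $(0,a)^2$ onto its image and yields a solution of Eq. (22). Along $H_\pm=0$ it joins the incident fans. Along $H_\pm=a$ it joins reflected simple waves, whose characteristics have no envelope before they become sonic. These waves bound the uniform state $H_+=H_-=a$. On the wall, with $e=2qK/\pi$ and $Z$ the Jacobi zeta function,*

$$
H_\pm=e\max_\nu Z(\nu|m),\qquad u=e^2\Big(\frac EK-1+\frac m2\Big),\qquad \frac xt=u+e^2\frac EK. \tag{24}
$$

The uniform state begins at $x/t=u+e^2E/K>u$, so it is supersonic for every $q$. The regular reflection of a rarefaction wave therefore has neither a detachment slope nor a sonic slope.

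**Discussion.** We have extended the analysis of supercritical DSW reflection from the leading solitons to the whole pattern. The level (16) and the slope (20) contain no adjustable parameters and can be tested by simulation or in a wave tank.

Several limitations remain. The limits (7) determine the mean and variance of the oscillations, but not their phases. Results 2 and 3 omit the window $a<q<1.03a$. The criterion (21) has not been justified for the full equation. Finally, the zone reached by the signal from the corner, which contains the subcritical Mach stem, is not treated. For type IV wedges that signal must raise the level back to $-\Delta$, so we expect it to be compressive and to form a weak DSW of its own.

## Appendix

**Energy estimates.** Write $\mathcal E(\mu)=\iint G\,d\mu\,d\mu$ and $M=\int\kappa\,d\mu$. Constants $C$ and $\delta>0$ may depend on $q$, $a$ and a compact set of $(x,y,t)$.

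Let $G_\epsilon$ be Eq. (4) with each difference $d$ replaced by $|d+i\epsilon|$, and let $\mathcal E_\epsilon$ be its energy. Since

$$
-\log|d+i\epsilon|=\int_0^\infty\big(e^{-\epsilon s}\cos(ds)-e^{-s}\big)\frac{ds}s
$$

and $\sigma$ has zero total charge,

$$
\mathcal E_\epsilon(\mu)=\frac12\int_0^\infty e^{-\epsilon s}|\hat\sigma(s)|^2\frac{ds}s,\qquad
\hat\sigma(s)=2i\sum_\pm e^{\pm iqs}\!\int\sin(\kappa s)\,d\mu_\pm. \tag{A.1}
$$

Thus $\mathcal E$ is positive definite and $J$ is strictly concave.

For $\mu\ge0$, we have $|\hat\sigma|\le2sM$ for all $s>0$, and $\operatorname{Im}\hat\sigma\ge sM/2$ for $0<s\le1/q$. Hence, for $0\le\epsilon\le1$,

$$
\mathcal E_\epsilon(\mu)\ge\delta M^2,\qquad J(\mu)\le CM-\delta M^2. \tag{A.2}
$$

Within a family, $G\ge G_\epsilon$, and $G_\epsilon$ is bounded for $\epsilon>0$. Between families the kernels are smooth and odd in each variable, so $|G-G_\epsilon|\le C\epsilon\kappa_i\kappa_j$.

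**Proof of Result 1.** Given $n$ points, put $\mu=(\sqrt{12}/T)\sum_j\delta_{\kappa_j}$. By the estimates above, the exponent in Eq. (5) at $(Tx,Ty,Tt)$ is at most

$$
\frac{T^2}{12}\Big[2\!\int\! V\,d\mu-\mathcal E_\epsilon(\mu)+C\epsilon M^2\Big]+C_\epsilon n. \tag{A.3}
$$

For small $\epsilon$ the bracket is bounded above, by Eq. (A.2). The series therefore converges locally uniformly, also for complex $(x,y,t)$, and $\tau\ge1$ for real arguments.

Replacing $d\kappa$ by Riemann sums gives Hirota's $N$-soliton tau functions [17], which obey the same bounds and converge to $\tau$. Their bilinear equation passes to the limit. For $F=12\log\tau$ it reads

$$
F_{xt}+F_{xxxx}+\tfrac12F_{xx}^2+F_{yy}=0, \tag{A.4}
$$

which implies Eq. (1). The reflection $y\to-y$ exchanges the two families, so $u$ is even.

For the upper bound in Eq. (6), let $\phi$ be a smooth even probability density, nonincreasing in $|p|$ and supported in $[-\eta,\eta]$, with $\eta$ small. The measure $\sigma*\phi$ corresponds to the densities

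$$
\tilde\mu_\pm(\kappa)=\int[\phi(\kappa-\kappa')-\phi(\kappa+\kappa')]\,d\mu_\pm(\kappa')\ge0
$$

on $(0,a+\eta]$. This smoothing preserves $M$ and changes $\int V\,d\mu$ by $O(\eta M)$. By Eq. (A.1), together with $|\hat\phi|\le1$ and $1-e^{-\epsilon s}\le\epsilon s$,

$$
\mathcal E(\tilde\mu)\le\mathcal E_\epsilon(\mu)+2\epsilon M^2\int_0^\infty s^2|\hat\phi|^2ds.
$$

Now contract $\kappa$ by the factor $a/(a+\eta)$. This leaves the kernel within each family unchanged and alters the other terms by $O(\eta)(M+M^2)$.

For $\epsilon$ small enough in terms of $\eta$, the bracket in Eq. (A.3) is therefore at most $J+C\eta(M+M^2)$, evaluated at an admissible density. By Eq. (A.2) this is at most $Q+C\eta$. The remaining factor $\sum_n(2ae^{C_\epsilon})^n/n!$ does not depend on $T$, which proves the upper bound.

For the lower bound, take an admissible $\mu$ of total mass $|\mu|>0$ and keep only the term $n=\lfloor T|\mu|/\sqrt{12}\rfloor$. Jensen's inequality for the probability density $(\mu/|\mu|)^{\otimes n}$ gives

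$$
\log\tau\ge\frac{T^2}{12}J(\mu)-O(T\log T),
$$

because $\int\mu\log\mu$ is finite. The case $\mu=0$ follows from $\tau\ge1$.

Since $\log\tau$ is convex in $(x,y,t)$, pointwise convergence is locally uniform. Equation (7) follows by differentiating and by rescaling Eq. (A.4). ∎

**Proof of Result 2.** Put $D=\int G\,d\mu-V$. Then

$$
J(\mu+\nu)-J(\mu)=-2\int D\,d\nu-\mathcal E(\nu).
$$

So $\mu$ is the unique maximizer if $D\ge0$ everywhere and $D=0$ on its support. The same criterion applies to one family when the other is held fixed.

*Monotonicity.* Let $\beta_{1,2}=2q\mp\kappa$. The ratio $f(\beta_1,\lambda)/f(\beta_2,\lambda)$ increases with $\lambda$ and with $r$ on $[0,a^2]$. At $\lambda=r=0$ we have $a^2f^2=s(1-s)$ with $s=a^2/\beta^2$. The ratio is therefore at least one if

$$
a^2/\beta_1^2+a^2/\beta_2^2\le1.
$$

The worst case is $\kappa=a$, where this requires $q^2\ge(2+\sqrt5)a^2/4$. That holds for $q\ge1.03a$.

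The bracket in Eq. (9) is thus nonnegative. So is its $\lambda$-derivative, since $\partial_\lambda f=f/(\beta^2-\lambda)$. Consequently $h_\pm$ is nondecreasing whenever $\mu_\mp\ge0$ and $t\ge0$.

*One family.* Fix $\mu_-\ge0$ and drop the index $+$. For any $r\in[0,a^2]$, define $h$ by Eq. (9) and $\mu$ by Eq. (8). Let $W$ be $h$ evaluated with $r=a^2$. Differentiating Eqs. (3) and (4) gives

$$
D'(\kappa)=\mathrm{P.V.}\!\int\frac{2\kappa'\mu(\kappa')\,d\kappa'}{\kappa'^2-\kappa^2}-W(\kappa^2),\qquad D(0)=0.
$$

Let $\rho(\lambda)=\sqrt{(\lambda-r)/(\lambda-a^2)}$, cut along $[r,a^2]$, with $\rho(\infty)=1$. In $W-\rho h$ the poles at $\lambda=\beta^2$ cancel, and the function vanishes at infinity. Its imaginary part on the upper side of the cut is $\pi\mu(\sqrt\lambda)$. Therefore

$$
\int\frac{2\kappa'\mu(\kappa')\,d\kappa'}{\kappa'^2-\lambda}=W-\rho h. \tag{A.5}
$$

Hence $D'=-\rho h$ for $\kappa^2<r$, while $D$ equals the constant $-I$ for $r\le\kappa^2\le a^2$. There are three cases.

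1. If $h(0)\ge0$ at $r=0$, take $r=0$. Then $\mu\ge0$ and $D=0$.
2. If $I\le0$ at $r=a^2$, take $\mu=0$. Then $D$ is concave with $D(0)=0\le D(a)$, so $D\ge0$.
3. Otherwise $I<0$ for small $r>0$ and $I>0$ at $r=a^2$, so $I=0$ for some $r$ in between. The nondecreasing function $h$ then has a zero in $[0,r]$. Thus $\mu\ge0$, and $D$ rises from zero and returns to zero at $\kappa^2=r$.

In each case $\mu$ is the unique maximizer for the given $\mu_-$.

*Both families.* Take a maximizing sequence for $J$, and replace first $\mu_+$ and then $\mu_-$ by these one-family maximizers. This does not decrease $J$, so $M$ stays bounded by Eq. (A.2).

The bracket in Eq. (9) and its $\lambda$-derivative are $O(\kappa)$. The functions $h_\pm$ are therefore uniformly bounded and Lipschitz, and the densities are bounded by $C(a-\kappa)^{-1/2}$. A subsequence converges in $L^{3/2}$ to a maximizer, which is unique by strict concavity. Each of its components maximizes $J$ given the other, which yields Eqs. (8)–(10). The converse follows from the criterion on $D$. ∎

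**Uniform states.** Since $\sigma$ is odd about $\pm q$ on each interval, the boundary values of $S$ from above satisfy

$$
S(\pm q+\kappa)-S(\pm q-\kappa)=2D_\pm(\kappa). \tag{A.6}
$$

Wherever $Q$ is differentiable, $\nabla Q=2\int\nabla V\,d\mu$. Expanding Eq. (11) then gives

$$
S=xp+\tfrac12yp^2-\tfrac13tp^3-\frac{Q_x}p-\frac{Q_y}{p^2}+\frac{Q_t}{p^3}+\cdots. \tag{A.7}
$$

If neither family oscillates, the glued surface is conformally a half-plane. Its coordinate $z=p-\bar u/p-\bar v/p^2+\gamma/p^3+\cdots$ does not depend on $(x,y,t)$. The function $S$ is holomorphic in $z$, continuous and real on the boundary, and of cubic growth. Hence

$$
S=xz+y\big(\tfrac12z^2+\bar u\big)-t\big(\tfrac13z^3+\bar uz+\bar v\big). \tag{A.8}
$$

In particular $\mu$ is linear and $Q=\int V\,d\mu$ is quadratic in $(x,y,t)$. Comparing Eqs. (A.7) and (A.8) gives

$$
Q_{xx}=\bar u,\qquad Q_{xt}=\gamma,\qquad Q_{yy}=-\gamma-\bar u^2/2.
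$$

By Eq. (7), $u_T\to\bar u$ and $u_T^2\to\bar u^2$ weakly. Therefore $u_T\to\bar u$ in $L^2_{\rm loc}$.

**Proof of Result 3(a).** With $\mu_+=0$, the substitution $\kappa=\sqrt r\sin\varphi$ turns $I_-=0$ into Eq. (12). By Result 2, this one-family solution is the maximizer if and only if $D_+(a)\ge0$. By Eq. (A.6), that means $S(q+a)\ge S(q-a)$.

With $P=p+q$, Eq. (A.5) gives

$$
S'=(y+2qt)P-\rho(P^2)\,h_-(P^2).
$$

Integrating from $P=2q-a$ to $2q+a$ yields Eq. (13).

For $r=0$ we have $z=-q+\sqrt{(p+q)^2-a^2}$, so $\bar u=\Delta$. The points $p=q\pm a$ map to

$$
z=-q+2\sqrt{q^2\pm qa}=q_r\pm\sqrt{A_r}.
$$

By Eq. (A.8), the inequality becomes $x+q_ry\ge(\Delta+A_r/3+q_r^2)t$. At $t=0$ and $y>0$, the limit is thus $0$ for $x>qy$ and $\Delta$ for $-q_ry<x<qy$. ∎

**Proof of Result 3(b).** *The conformal map.* Glue both intervals completely. The points $p=\pm q$ become interior points of cone angle $\pi$. By symmetry their images are $w=Re^{i\vartheta}$ and $-\bar w$, with $0<\vartheta<\pi/2$. Each pair of endpoints becomes a boundary point of angle $2\pi$, at $z=\pm b$.

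The function $(dp/dz)^2$ is single valued across the seams and real on the real axis. It therefore extends to the rational function

$$
\Big(\frac{dp}{dz}\Big)^2=\frac{(z^2-b^2)^2}{(z^2-w^2)(z^2-\bar w^2)}. \tag{A.9}
$$

Put $m=\sin^2\vartheta$ and $B=b^2/R^2$. Three conditions determine the parameters.

First, the imaginary axis maps to itself, with $p(0)=0$ and $p-z\to0$ at infinity. Substituting $z=iR\tan(\varphi/2)$ in $\int(dp/dz-1)\,dz=0$ gives $BK+K-2E=0$.

Second, integrate along $z=Re^{i\varphi}$ from $iR$ to $w$ and take real parts. With $K'$ and $E'$ of parameter $1-m$, Legendre's relation gives

$$
q=\frac R2\int_\vartheta^{\pi/2}\frac{B-\cos2\varphi}{\sqrt{\sin^2\varphi-m}}\,d\varphi=\frac R2\big[(B-1)K'+2E'\big]=\frac{\pi R}{2K}.
$$

Third, $q-a=\int_0^b(dp/dz)\,dz$. With $z=bs$, this is Eq. (15).

The right side of Eq. (15) increases with $m$, because $2E-K$ and $B$ decrease. It rises from $0$ at $m=0$ to $1$ at $B=0$, so $m$ is unique. Expanding Eq. (A.9) at infinity gives $\bar u=b^2-R^2\cos2\vartheta$, which is Eq. (16).

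*The sector.* From Eqs. (8) and (11),

$$
\operatorname{Im}S'(q+\kappa+i0)=\frac{\kappa\,h_+(\kappa^2)}{\sqrt{a^2-\kappa^2}}.
$$

Near $z=w$, Eq. (A.9) gives

$$
(p-q)^2\simeq\frac{2(w^2-b^2)^2}{w(w^2-\bar w^2)}\,(z-w).
$$

Letting $\kappa\to0$ and using Eq. (A.8), we find that $h_+(0)$ is a positive multiple of

$$
\operatorname{Re}\big[w(\bar w^2-b^2)^2\,(x-u_Rt+yw-tw^2)\big].
$$

The real parts of $w^k(\bar w^2-b^2)^2/R^{k+4}$ for $k=1,2,3$ are, respectively,

$$
\cos\vartheta\,[(1-B)^2-4m],\qquad (1-B)^2-2m(1+B^2),\qquad \cos\vartheta\,[(1-B)^2-4mB^2].
$$

Since $E>(1-m)K$, we have $0<1-B<\min(2m,1)$, so the first two are negative. Thus $h_+(0)\ge0$ is equivalent to $x+\ell y\le(u_R+\chi)t$, with $\ell>0$. Together with its mirror image, this shows that Eq. (17) is necessary.

For sufficiency, note that the bracket in Eq. (9) is nonnegative, so both families are saturated where $\xi_\pm<-\Delta t$. There $h_\pm$ are linear in $(x,y,t)$. Their linear extensions solve Eqs. (8) and (9) with $r_\pm=0$ everywhere.

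Follow a segment from that set to any point where Eq. (17) holds strictly. As long as both $h_\pm$ are nonnegative, they are nondecreasing, and so $h_\pm\ge h_\pm(0)>0$. Positivity can therefore never be lost, and Result 2 identifies the maximizer. The boundary case follows by continuity. ∎

**Proof of Results 3(c) and 3(d).** On the wall, uniqueness gives $\mu_+=\mu_-$. Both families are absent exactly when $\xi_\pm\ge a^2t/3$, and both are saturated exactly when Eq. (17) holds. This proves Eq. (18).

The condition $\chi>0$ is equivalent to $2B>(1-B)/\sqrt m$. We have $1-B=2m\langle\sin^2\varphi\rangle$, where the average over $(0,\pi/2)$ has weight $(1-m\sin^2\varphi)^{-1/2}$ and increases with $m$. The left side of the inequality therefore decreases from $2$ to $0$, while the right side increases from $0$. They cross exactly once, at the root of Eq. (19). ∎

**Proof of Result 4.** The Schwarz-Christoffel formula gives

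$$
\frac{dp}{dz}=\frac{(z-z_+)(z-z_-)}{\sqrt{\Pi(z)}},\qquad \Pi=\prod_{j=1}^4(z-e_j),
$$

with $e_1<z_-<e_2<e_3<z_+<e_4$ and $2(z_++z_-)=\sum_je_j$.

Write $\partial_\pm=\partial/\partial H_\pm$. Loewner's equation [15] states that

$$
\partial_\pm z=\frac{\partial_\pm u}{z_\pm-z}
$$

at fixed $p$, with $\partial_\pm u<0$. It applies in particular to $e_j$ and $z_\mp$. Its expansion at infinity gives $\partial_\pm v=z_\pm\partial_\pm u$. For $X=x/t$ and $Y=y/t$ in Eq. (23), it follows that

$$
\partial_\pm Y=\Gamma_\pm\,\partial_\pm u,\qquad \partial_\pm X=-z_\mp\,\partial_\pm Y,\qquad \Gamma_\pm=\frac{\Pi'(z_\pm)}{2\Pi(z_\pm)}. \tag{A.10}
$$

We claim that $\Gamma_+>0>\Gamma_-$. Let $c_1<c_2<c_3$ be the zeros of $\Pi'$. On $(e_3,e_4)$ we have $\int\Pi'|\Pi|^{-1/2}dz=0$. The function $(z-z_-)/[(z-c_1)(z-c_2)]$ decreases there, because $z_-<c_2$. Hence

$$
\int_{e_3}^{e_4}(z-c_3)(z-z_-)\,|\Pi|^{-1/2}dz<0.
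$$

The same integral with $z_+$ in place of $c_3$ vanishes, since the two sides of the slit have equal length. Thus $z_+<c_3$ and $\Gamma_+>0$. The sign of $\Gamma_-$ follows by reflection.

So $Y$ decreases in $H_+$ and increases in $H_-$, and its level sets are connected curves. Along them $dX=(z_+-z_-)\,\partial_+Y\,dH_+\neq0$. The map (23) is therefore injective and nondegenerate.

Equation (A.10) and homogeneity give

$$
\partial_yH_\pm=z_\pm\partial_xH_\pm,\qquad \partial_tH_\pm=-(z_\pm^2+u)\,\partial_xH_\pm.
$$

Together with $\partial_\pm v=z_\pm\partial_\pm u$, these imply Eq. (22). At $H_+=0$ we have $z_-=-q$ and $u=-H_-^2/2$, so $x-qy-q^2t=ut$. This is the incident fan.

At $H_-=a$, continue the level curves of $H_+$ as the straight lines

$$
\Phi=X+z_+Y-z_+^2-u=0.
$$

They run from $Y=z_++z_-$ to the sonic point $Y=2z_+$. The derivative $\partial_+\Phi$ is affine in $Y$. At the two ends it equals $-(z_+-z_-)\Gamma_+\partial_+u$ and $-\partial_+u$, both positive, so there is no envelope.

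On the wall, $e_4=-e_1=e$, $e_3=-e_2=e\sqrt{1-m}$ and $z_-=-z_+$. With $z=e\operatorname{dn}\nu$, closure of the slit gives $z_+^2=e^2E/K$, and the slit is $p=q+ieZ(\nu|m)$. Legendre's relation gives $q=\int_0^{e_3}dp=\pi e/(2K)$. Expansion at infinity then yields Eq. (24). ∎
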